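\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ran}{ran}

\title[Sharp Repulsion between Singular Values]{Sharp Repulsion between Singular Values of Sample Covariance Matrices}
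\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be an $n\times p$ random matrix with independent, identically distributed real entries of variance one, where $p$ is comparable to $n$, and let $\Sigma$ be a well-conditioned positive definite matrix. We prove that $k+1$ given consecutive singular values of $\Sigma^{1/2}M$ lie in a subinterval of $[0,K\sqrt n]$ of length $\delta n^{-1/2}$ with probability at most $C\delta^{k(k+3)/2}+Ce^{-cn}$. The entries may be discrete and need no higher moments, and the exponent is optimal for every fixed $k$. For a single gap, this replaces the linear bounds of Christoffersen, Luh, O'Rourke and Shearer and of Han by a quadratic one. Under a fourth moment assumption, it raises the lower bound on the smallest gap from order $n^{-3/2}$ to order $n^{-1}$.
\end{abstract}

\maketitle

\section{Introduction}

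Eigenvalues of random matrices repel each other. In the real Gaussian ensembles, a bulk gap falls below $\delta$ times the mean spacing with probability of order $\delta^2$. Accordingly, the smallest gap of an $n\times n$ GOE matrix with entries of order one has order $n^{-1}$ \cite{FTW}. Sharp results on repulsion and smallest gaps are also known for Wigner matrices with sufficiently smooth entries \cite{ESY,BEYY,Bourgade}, and for complex Hermitian matrices whose entries take sufficiently many values \cite{Zhang}.

Less is known for general discrete entries, such as random signs. Tao and Vu \cite{TV} proved that Wigner matrices have simple spectrum with high probability, and Nguyen, Tao and Vu \cite{NTV} obtained tail bounds for the gaps. For subgaussian entries, Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS2} showed that $k+1$ given consecutive eigenvalues lie within $\delta n^{-1/2}$ of each other with probability at most $(C\delta)^k+2e^{-cn}$. Song and Wang \cite{SW} raised the exponent to $k(k+1)/2$.

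The analogous questions for singular values were raised by Vu \cite{Vu}. Christoffersen, Luh, O'Rourke and Shearer \cite{CLOS} studied the singular values $\sigma_i$ of $\Sigma^{1/2}M$, where $M$ is $n\times p$ with centered i.i.d.\ entries of bounded fourth moment. With $\mathcal E_K=\{\|M\|\le K\sqrt n,\ \sigma_p\ne0\}$, their main theorem states that
\begin{equation}\label{eq:CLOS}
\PP\big(\sigma_i^2-\sigma_{i+1}^2\le\sigma_{i+1}\delta n^{-1/2}\wedge\mathcal E_K\big)\le C\delta/\sqrt\alpha
\end{equation}
for $n^{-c}\le\alpha\le c$ and $\delta\ge n^{-c/\alpha}$. Independently, for subgaussian entries and $\Sigma=\Id$, Han \cite{Han} proved $\PP(\sigma_i-\sigma_{i+1}\le\delta n^{-1/2})\le C\delta+e^{-cn}$. See \cite{LOS} for the singular values of symmetric matrices.

For a single gap, all the bounds in the last two paragraphs are at best linear in $\delta$, so they place the smallest gap no higher than $n^{-3/2}$. In this paper, we prove the quadratic bound for the singular values of $\Sigma^{1/2}M$, and the optimal bound for clusters of any fixed size.

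\subsection{Notation}
Positive constants $C,c$ may change from line to line. Unless stated otherwise, they depend only on the parameters $L,K,k$ introduced below. By enlarging $C$, we may always assume that $n$ is large. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm, and $\wedge$ for the intersection of events. The singular values $\sigma_1(A)\ge\sigma_2(A)\ge\cdots$ of a matrix $A$ are extended by zeros. For an index set $I$, we let $\R^I$ be the corresponding coordinate subspace and $x_I$ the restriction of $x$ to $I$. The map $\pi_I$ deletes the coordinates in $I$.

\subsection{The model and assumptions}
Fix $L\ge2$.

\begin{assumption}\label{as:M}
$M$ is an $n\times p$ matrix with $L^{-1}\le p/n\le L$. Its entries are independent copies of a real random variable $\xi$ with variance one and $|\EE\xi|\le L$. If $\xi'$ is an independent copy of $\xi$, then $\zeta=(\xi-\xi')/2$ satisfies $\PP(L^{-1}\le|\zeta|\le L)\ge L^{-1}$.
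\end{assumption}

\begin{assumption}\label{as:S}
$\Sigma$ is deterministic, $n\times n$ and positive definite, and $\|\Sigma\|,\|\Sigma^{-1}\|\le L^2$.
\end{assumption}

Every $\xi$ of variance one meets the conditions on $\xi$ for some $L$. If $\EE\xi=0$ and $\EE\xi^4\le m_4$, the Paley--Zygmund and Chebyshev inequalities show that $L$ can be chosen in terms of $m_4$. Thus our setting contains that of \cite{CLOS}. Throughout, we write
\[
N=\Sigma^{1/2}M,\qquad \sigma_i=\sigma_i(N),\qquad m=\min(n,p).
\]

\subsection{Main results}

\begin{theorem}[Main result]\label{thm:main}
Let $M$ and $\Sigma$ satisfy Assumptions \ref{as:M} and \ref{as:S}, let $K\ge1$, and let $k\ge1$ be an integer. There are $C,c>0$, depending only on $L,K,k$, such that for all $1\le i\le m-k$ and all $\delta\ge0$,
\begin{equation}\label{eq:main}
\PP\big(\sigma_i-\sigma_{i+k}\le\delta n^{-1/2}\ \wedge\ \sigma_i\le K\sqrt n\big)\le C\delta^{k(k+3)/2}+Ce^{-cn}.
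\end{equation}
\end{theorem}

The event in \eqref{eq:CLOS} implies $\sigma_i-\sigma_{i+1}\le\delta n^{-1/2}$ and $\sigma_i\le LK\sqrt n$. Hence the right-hand side of \eqref{eq:CLOS} may be replaced by $C\delta^2+Ce^{-cn}$, for every $\delta\ge0$. A union bound gives the following.

\begin{corollary}\label{cor:min}
Let $\delta_{\min}=\min_{i<m}(\sigma_i-\sigma_{i+1})$. Under Assumptions \ref{as:M} and \ref{as:S}, for all $\eps\ge0$,
\[
\PP(\delta_{\min}\le\eps/n)\le C\eps^2+Ce^{-cn}+\PP(\sigma_1>K\sqrt n).
\]
\end{corollary}

If $\xi$ is a fixed centered variable with finite fourth moment, the last term is $o(1)$ for a suitable $K$ \cite{YBK}.

\begin{corollary}\label{cor:free}
The condition $\sigma_i\le K\sqrt n$ may be deleted from \eqref{eq:main} in either of the following cases:
\begin{enumerate}
\item[(a)] $\xi$ is centered and subgaussian, with constants depending on its subgaussian moment;
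\item[(b)] $i\ge\eps n$, with constants depending on $\eps>0$.
\end{enumerate}
\end{corollary}

The term $e^{-cn}$ is necessary: a square matrix of random signs has three equal columns, and so a double singular value at zero, with probability at least $4^{-n}$. The exponent of $\delta$ is also best possible.

\begin{proposition}\label{prop:sharp}
Let $\xi$ be standard Gaussian, $\Sigma=\Id$ and $\max(n/L,2k)\le p\le n$. For at least half of the indices $i\le p-k$ and all $0\le\delta\le1$,
\[
\PP(\sigma_i-\sigma_{i+k}\le\delta n^{-1/2})\ge c\,\delta^{k(k+3)/2}.
\]
\end{proposition}

Remark \ref{rem:outliers} shows that no single moment assumption allows the condition $\sigma_i\le K\sqrt n$ to be dropped for all $i$ and $k$. We do not track the dependence of the constants on $k$, and we do not prove an upper bound on $\delta_{\min}$. At a soft edge, where typical gaps exceed $n^{-1/2}$, the bound \eqref{eq:main} is valid but is not expected to be sharp.

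\subsection{Proof Strategy}
As in \cite{NTV,CLOS,Han}, we remove a column $x$ from $N$ and use interlacing. If $k+1$ singular values of $N$ cluster, then $k$ singular values of the minor cluster, and $x$ is nearly orthogonal to the corresponding $k$ left singular vectors. Using these $k$ linear conditions recursively gives the exponent $k(k+1)/2$, as in \cite{SW}. There is one more condition: a quadratic form $\ip{Ax}{x}$, where $A$ is a reduced resolvent of the minor, must be within $O(\delta)$ of a prescribed value. We show that this costs a further factor $\delta$, which gives the exponent $\sum_{j=1}^k(j+1)=k(k+3)/2$.

The difficulty is that $A$ may be dominated by one eigenvalue, and then $\ip{Ax}{x}$ does not have a bounded density. For a suitably chosen column, however, $\|Ax\|$ is of order one. For Gaussian vectors, a lower bound on the gradient is enough for anti-concentration; compare \cite{Kane}. To use it for discrete vectors, we confine $x$ to a random slab $\{1\le\ip{Ag}{x}\le4\}$, with $g$ Gaussian, and then symmetrize. For independent copies $x,x'$, the difference $\ip{Ax}{x}-\ip{Ax'}{x'}$ equals $\ip{A(x+x')}{x-x'}$. The midpoint of $x$ and $x'$ stays in the slab, so this linear form in $x-x'$ does not degenerate. Symmetrization of quadratic forms goes back to G\"otze \cite{Gotze}, and was applied to resolvents in \cite{Ver,CJMS2}.

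It remains to show that vectors such as $A(x+x')$ have no arithmetic structure up to an exponentially large scale. Here we follow the scheme of Rudelson and Vershynin \cite{RuV} and, as in \cite{CLOS,Han}, use both singular vector equations at once. We use inversion of randomness \cite{Tik} and a negative correlation estimate of the type introduced in \cite{CJMS1}, for which we give a short proof by Gaussian concentration. The function $q$ below is a variant of the randomized lattice distance in \cite{LTV}. Heavy tails are handled by the theorem of \cite{RV} and by the damping of large columns from \cite{RT,Liv}.

\subsection{Applications}
Since $\xi$ need not be centered, the main result applies to random bipartite graphs. Taking $\eps=0$ below improves the bound $2\exp(-n^c)$ of \cite{CLOS} on the proportion of such graphs with a repeated eigenvalue.

\begin{theorem}\label{thm:graph}
Choose a bipartite graph on $n+n$ labeled vertices uniformly at random. For $\eps\ge0$, the probability that its adjacency matrix has two eigenvalues within $\eps/n$ of each other is at most $C\eps^2+C\eps n^{-1/2}+Ce^{-cn}$, with absolute constants $C,c>0$.
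\end{theorem}

\subsection{Outline}
Section \ref{sec:tools} collects Fourier-analytic tools. Sections \ref{sec:comp} and \ref{sec:incomp} rule out compressibility and arithmetic structure for approximate singular vectors. Section \ref{sec:quad} proves the joint small ball estimate, and Section \ref{sec:proofs} deduces the results above.

\section{Anti-concentration tools}\label{sec:tools}

Let $\mathcal I=[L^{-1},L]$ and
\[
\psi(t)=\EE\big[\sin^2(\zeta t)\one_{|\zeta|\in\mathcal I}\big],\qquad t\in\R.
\]
For a vector or matrix $y$, let $q(y)$ be the sum of $\psi$ over the entries of $y$. The function $\sqrt q$ is even and subadditive, and $q(y)\le\|y\|^2$ for vectors. In particular $\sqrt q$ is $1$-Lipschitz. Assumption \ref{as:M} gives
\begin{equation}\label{eq:psi}
\psi(t)\ge ct^2\qquad(|t|\le1/L).
\end{equation}
Since $|\EE e^{\ii\xi t}|^2=1-2\EE\sin^2(\zeta t)$, a vector $X$ whose entries are independent copies of $\xi$, or of $\xi-\EE\xi$, satisfies
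\begin{equation}\label{eq:char}
|\EE e^{\ii\ip Xy}|\le e^{-q(y)}.
\end{equation}

We often use the identity $e^{-\ip{\Gamma u}{u}/2}=\EE e^{\ii\ip gu}$ for $g\sim\mathcal N(0,\Gamma)$. The function $e^{-\psi}$ is the characteristic function of a symmetric compound Poisson variable $h$. If $\mathbf h$ has independent entries distributed as $h$, then $\EE e^{-q(g+y)}=\EE e^{\ii\ip{\mathbf h}{y}}e^{-\ip{\Gamma\mathbf h}{\mathbf h}/2}$. Hence, for every centered Gaussian vector $g$ and every fixed $y$,
\begin{equation}\label{eq:shift}
\EE e^{-q(g+y)}\le\EE e^{-q(g)}.
\end{equation}

\begin{lemma}\label{lem:weak}
Let $H$ have $d$ rows and independent entries distributed as $\xi-\EE\xi$. For every unit vector $v$ and every $a\in\R^d$, we have $\PP(\|Hv-a\|\le c\sqrt d)\le e^{-cd}$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a standard Gaussian variable. By \eqref{eq:char} and \eqref{eq:psi}, each row satisfies $\EE e^{-((Hv)_j-a_j)^2/2}\le\EE e^{-q(\gamma v)}\le1-c$. Multiply over the rows and apply Markov's inequality.
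\end{proof}

The next lemma is the source of our negative correlation estimate.

\begin{lemma}\label{lem:proj}
There is $c'\in(0,1)$ with the following property. If $\Pi$ is an orthogonal projection of rank $r\ge0$ on $\R^d$, $g$ is a standard Gaussian vector and $y\in\R^d$, then
\[
\EE e^{-q(y+\Pi g)}\le3e^{-c'(r+q(y))}.
\]
\end{lemma}

\begin{proof}
For $|s|\in\mathcal I$, $0\le b\le1$ and a standard Gaussian variable $\gamma$,
\[
\EE\sin^2(s(t+b\gamma))=e^{-2s^2b^2}\sin^2(st)+\tfrac12(1-e^{-2s^2b^2})\ge c(\sin^2(st)+b^2).
\]
Apply this with $t=y_j$ and $b^2=\Pi_{jj}$, average over $s=\zeta$, and sum over $j$. The $1$-Lipschitz function $F(g)=\sqrt{q(y+\Pi g)}$ then satisfies $\EE F^2\ge c(q(y)+r)$. The Gaussian Poincar\'e inequality gives $(\EE F)^2\ge\EE F^2-1$. By Gaussian concentration,
\[
\EE e^{-F^2}\le e^{-(\EE F)^2/4}+\PP(F\le\EE F/2)\le2e^{-(\EE F)^2/8}\le 3e^{-\EE F^2/8}.\qedhere
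\]
\end{proof}

\section{Compressible singular vectors}\label{sec:comp}

Put $M_0=M-\EE M$, $B_1=\Sigma^{-1}$ and $B_2=\Id_p$. Fix deterministic subspaces $E_1\subset\R^n$ and $E_2\subset\R^p$ of dimension at most three. No constant will depend on them.

\begin{definition}
Unit vectors $(w,v)\in\R^n\times\R^p$ form an \emph{$\omega$-approximate pair} if there are real numbers $\mu_1,\mu_2$ with $|\mu_1\mu_2|\le K^2n$ and
\begin{equation}\label{eq:pair}
\dist(M_0v-\mu_1B_1w,E_1)\le\omega,\qquad \dist(M_0^\T w-\mu_2B_2v,E_2)\le\omega.
\end{equation}
\end{definition}

We use only the bounds $\|B_j^{\pm1}\|\le L^2$ and the fact that both dimensions are comparable to $n$. So every argument about approximate pairs also applies with the roles of $w$ and $v$ exchanged.

\begin{theorem}[Rebrova and Vershynin {\cite[Theorem 1.1]{RV}}]\label{thm:RV}
Let $H$ be an $n\times n$ matrix with i.i.d.\ entries of mean zero and variance one, and let $0<\eps\le1/6$. With probability at least $1-7e^{-\eps n/12}$, one can replace an $\eps n\times\eps n$ submatrix of $H$ by zeros so that the resulting matrix has norm at most $C\eps^{-1/2}\log(1/\eps)\sqrt n$, where $C$ is absolute.
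\end{theorem}

\begin{proposition}\label{prop:comp}
There are constants $0<\beta\le1/(8L)$, $0<c_0\le1$ and $K_1$ such that the following holds with probability at least $1-Ce^{-cn}$. For every $c_0\sqrt n$-approximate pair $(w,v)$, we have $|\mu_1|,|\mu_2|\le K_1\sqrt n$, and each of $w,v$ has at least $2\beta n$ coordinates with absolute value in $[c_0n^{-1/2},c_0^{-1}n^{-1/2}]$.
\end{proposition}

We call these coordinates \emph{spread}.

\begin{proof}
Let $\eps\le1/(2L)$ be a small constant. Embed $M_0$ in a square matrix and apply Theorem \ref{thm:RV}. Outside an event of exponentially small probability, there are sets $I_0,J_0$ of size at most $\eps n$ with
\[
\|\pi_{I_0}M_0\|\le\eps^{-1}\sqrt n,\qquad\|\pi_{J_0}M_0^\T\|\le\eps^{-1}\sqrt n.
\]
For sets $I$ of rows and $J$ of columns, each of size at most $2\eps n$, define
\[
F_{I,J}=\R^J+B_2^{-1}(M_0^\T\R^I+\R^J+E_2),\qquad F_I'=B_1\R^I+E_1.
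\]
Both subspaces have dimension at most $7\eps n$, and $F_{I,J}$ depends only on the rows in $I$.

We claim that there is $c_1>0$, independent of $\eps$, for which the following holds with probability at least $1-e^{-cn}$ when $\eps$ is small. For all such $I,J$ with $\|\pi_IM_0\|\le\eps^{-1}\sqrt n$, and all unit vectors $v$,
\begin{equation}\label{eq:claim}
\dist(v,F_{I,J})\le c_1\eps\quad\Longrightarrow\quad\dist(\pi_IM_0v,\pi_IF_I')\ge c_1\sqrt n.
\end{equation}
Indeed, fix $I,J$ and condition on the rows in $I$. Take a $c_1\eps$-net of the unit sphere of $F_{I,J}$, and a $c_1\sqrt n$-net of the ball of radius $2\eps^{-1}\sqrt n$ in $\pi_IF_I'$. If \eqref{eq:claim} fails, then $\|\pi_IM_0v_0-a_0\|\le5c_1\sqrt n$ for some points $v_0,a_0$ of these nets. For small $c_1$, Lemma \ref{lem:weak} bounds the probability of each such event by $e^{-cn}$, with $c$ independent of $\eps$. There are at most $\exp(C\eps\log(1/\eps)n)$ choices of $I,J,v_0,a_0$, so the claim follows. Fix $\eps$, and assume that \eqref{eq:claim} and its transposed version hold.

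Let $(w,v)$ be a $c_0\sqrt n$-approximate pair. For $I\supset I_0$ and any $w_0\in\R^I$, the two inequalities in \eqref{eq:pair} give
\begin{align}
\dist(\pi_IM_0v,\pi_IF_I')&\le L^2|\mu_1|\,\|w-w_0\|+c_0\sqrt n,\label{eq:c1}\\
|\mu_2|\dist(v,F_{I,J_0})&\le L^2(\eps^{-1}\|w-w_0\|+c_0)\sqrt n.\label{eq:c2}
\end{align}
First take $I=I_0$ and $w_0=0$. If $|\mu_2|>K_1\sqrt n$, then $|\mu_1|\le K^2\sqrt n/K_1$. For large $K_1$ and $c_0\le c_1/2$, the bounds \eqref{eq:c1} and \eqref{eq:c2} contradict \eqref{eq:claim}. Thus $|\mu_2|\le K_1\sqrt n$, and by symmetry $|\mu_1|\le K_1\sqrt n$.

Next suppose that $\|w-w_0\|\le\rho$ for some $w_0$ with at most $\eps n$ nonzero coordinates. Let $I$ be the union of $I_0$ and the support of $w_0$. If $\rho$ and $c_0$ are small, \eqref{eq:c1} and \eqref{eq:claim} force $\dist(v,F_{I,J_0})>c_1\eps$. Then \eqref{eq:c2} gives $|\mu_2|\le C(\rho+c_0)\sqrt n$, and therefore
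\[
\dist(\pi_{J_0}M_0^\T w,\pi_{J_0}E_2)\le C(\rho+c_0)\sqrt n.
\]
Since $w$ is within $\rho$ of $\R^I$, this contradicts the transposed version of \eqref{eq:claim} when $\rho$ and $c_0$ are small enough.

So no such $w_0$ exists, and more than $\eps n$ coordinates satisfy $|w_j|\ge\rho/\sqrt{Ln}$. At most $c_0^2n$ coordinates exceed $c_0^{-1}n^{-1/2}$ in absolute value. The same applies to $v$. Decrease $c_0$ and take $\beta=\eps/4$.
\end{proof}

\section{Incompressible singular vectors and arithmetic structure}\label{sec:incomp}

This section involves a small parameter $\alpha\in(0,1)$. Until it is fixed, at the end of the proof of Proposition \ref{prop:structure}, constants are independent of $\alpha$, and $n$ is large in terms of $\alpha$. Put $d=\lceil2\beta n\rceil$, so that $d\le m/2$.

\subsection{Small ball probabilities for regular vectors}
Let $c_2>0$ be a constant, to be specified below. For $R>0$, call a vector $z$ \emph{$R$-regular} if
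\[
q(tz)\ge c_2\min(R^2t^2,\alpha^2n)\qquad\text{for all }|t|\le c_2.
\]

\begin{lemma}\label{lem:det}
There is $c_3>0$ with the following property. Let $z$ be $R$-regular, and suppose that $D:=R/(\alpha\sqrt n)\le e^{c_3\alpha^2n}$.
\begin{enumerate}
\item[(i)] Let $t\sim\mathcal N(0,1/(\alpha^2n))$ be independent of a standard Gaussian vector $g$. For every orthogonal projection $\Pi$ of rank $r\ge0$ and every vector $y$,
\[
\EE e^{-q(tz+\Pi g+y)}\le Ce^{-c'r}/D.
\]
\item[(ii)] If $z\in\R^d$ and $H$ is a $d\times p$ matrix of independent copies of $h$, then
\[
\EE\Big[e^{-\|H^\T z\|^2/(2\alpha^2n)}\det\big(\Id+D^2HH^\T/n\big)^{-1/2}\Big]\le C^nD^{-p-d}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:shift} and Lemma \ref{lem:proj}, the expectation in (i) is at most $3e^{-c'r}\EE e^{-c'q(tz)}$. Regularity gives
\[
\EE e^{-c'q(tz)}\le\EE e^{-c'c_2R^2t^2}+e^{-c'c_2\alpha^2n}+\PP(|t|>c_2)\le C/D+3e^{-c\alpha^2n},
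\]
which proves (i) for small $c_3$.

For (ii), let $H_1,\dots,H_p$ be the columns of $H$, and put $f(u)=e^{-\ip uz^2/(2\alpha^2n)}$. For fixed $\Pi$ of rank $r$, we have $\EE f(H_1)e^{-\|\Pi H_1\|^2/2}=\EE e^{-q(tz+\Pi g)}$. So (i) gives
\begin{equation}\label{eq:negcor}
\EE f(H_1)\le C/D,\qquad \EE\big[f(H_1)\one_{\|\Pi H_1\|^2\le c'r}\big]\le Ce^{-c'r/2}/D.
\end{equation}
Expose the columns in order. At step $j$, let $\Pi$ project onto the orthogonal complement of the columns accepted so far, and accept $H_j$ if $\|\Pi H_j\|^2>c'\operatorname{rank}\Pi$.

Fix a set $\mathcal A$ of $d-r$ indices, and consider the event that exactly these columns are accepted. At least $p/2$ columns are then rejected, each at a step where $\operatorname{rank}\Pi\ge r$. Applying \eqref{eq:negcor} conditionally at each step, we see that the integral of $\prod_jf(H_j)$ over this event is at most $(C/D)^pe^{-c'rp/4}$. On the same event, the formula for a Gram determinant as a product of squared distances gives
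\[
\det\big(\Id+D^2HH^\T/n\big)\ge\det\big(D^2H_{\mathcal A}^\T H_{\mathcal A}/n\big)\ge\prod_{l=r+1}^d\frac{c'D^2l}{n}\ge C^{-n}D^{2(d-r)},
\]
where $H_{\mathcal A}$ consists of the accepted columns and we used $d!/n^d\ge e^{-n}$. Summing over at most $2^p$ sets $\mathcal A$ bounds the expectation in (ii) by $C^nD^{-p-d}\max_{r\ge0}(De^{-c'p/4})^r$. The maximum equals one when $c_3$ is small.
\end{proof}

\subsection{The volume argument}
The following lemma replaces a bound on the operator norm.

\begin{lemma}\label{lem:vol}
With probability at least $1-Ce^{-n}$, we have $\|M_0\|\le e^n$, and both
\[
\mathcal K_1=\{u\in[-1,1]^n:\|M_0^\T u\|\le\sqrt{np}\},\qquad \mathcal K_2=\{u\in[-1,1]^p:\|M_0u\|\le\sqrt{np}\}
\]
have volume at least $e^{-n}/2$.
\end{lemma}

\begin{proof}
The norm bound follows from $\EE\|M_0\|_{\HS}^2=np$. Put $l_j=\min(1,\sqrt n/\|M_0e_j\|)$. These variables are independent and $\EE l_j^{-1}\le2$, so $\prod_j(2l_j)\ge e^{-n}$ with probability at least $1-e^{-n}$. For fixed $M_0$, a uniform point $u$ of the box $\prod_j[-l_j,l_j]$ satisfies $\EE_u\|M_0u\|^2\le np/3$. Hence $\mathcal K_2$ contains at least half of this box. The proof for $\mathcal K_1$ is the same.
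\end{proof}

Fix deterministic numbers $\kappa_1,\kappa_2,\ldots\in\mathcal I$, and define
\[
\mathcal B_j(\alpha)=\big\{t\in\R:\min\big(\sqrt{\psi(t)},|\sin(\kappa_jt)|\big)\le\alpha\big\}.
\]
A vector $x$ is \emph{$\alpha$-structured} if $x_j\in\mathcal B_j(\alpha)$ for at least $\beta n$ indices $j$. Let $R_0=c_0\sqrt n/L$.

\begin{proposition}\label{prop:structure}
There are constants $\alpha,c_4>0$ such that the following holds with probability at least $1-Ce^{-cn}$. For every $R\in[R_0,e^{c_4n}]$ and every $(\alpha n/R)$-approximate pair $(w,v)$, neither $Rw$ nor $Rv$ is $\alpha$-structured.
\end{proposition}

\begin{proof}
Work on the events of Proposition \ref{prop:comp} and Lemma \ref{lem:vol}, and suppose that the conclusion fails for some $(w,v)$. We take $\alpha\le c_0^2/L$, so that Proposition \ref{prop:comp} applies to this pair. Replace $R$ by the least number in $[R_0,\infty)$ for which $Rw$ or $Rv$ is $\alpha$-structured. The pair is still $(\alpha n/R)$-approximate. By symmetry, it is enough to treat the case where $Rw$ is $\alpha$-structured.

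\emph{Step 1: many nearby points are approximate solutions.}
Let $I$ consist of $d$ spread coordinates of $w$. By \eqref{eq:psi}, $q(tw_I)\ge ct^2$ for $|t|\le R_0$. By minimality of $R$, $q(tw_I)\ge\beta\alpha^2n$ for $R_0\le|t|<R$. The same reasoning applies to $v$. Therefore
\begin{equation}\label{eq:reg}
\min\big(q(tRw_I),q(tRv)\big)\ge c\min(R^2t^2,\alpha^2n)\qquad(|t|<1).
\end{equation}
Let $\bar R\in[R,2R)$ be of the form $2^jR_0$, and consider any
\[
x\in Rw+\alpha\mathcal K_1,\qquad y\in Rv+\alpha\mathcal K_2.
\]
Passing from $Rw_I,Rv$ to $x_I,y$ changes the values of $\sqrt q$ in \eqref{eq:reg} by at most $|t|\alpha\sqrt{Ln}$. When $\alpha$ and $|t|$ are below suitable constants, this is at most half the square root of the right-hand side. So for a constant $c_2$, which we now fix, $(x,y)$ belongs to the deterministic set
\[
\mathcal V=\big\{(x,y):\|x\|,\|y\|\le2\bar R,\ x\text{ is $2L\alpha$-structured},\ x_I\text{ and }y\text{ are $\bar R$-regular}\big\}.
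\]
Moreover, \eqref{eq:pair} and $|\mu_j|\le K_1\sqrt n$ give
\begin{equation}\label{eq:near}
\|M_0y-\mu_1B_1x-a_1\|\le C\alpha n,\qquad\|M_0^\T x-\mu_2B_2y-a_2\|\le C\alpha n,
\end{equation}
where $a_j\in E_j$ do not depend on $(x,y)$ and have norm at most $e^{3n}$, provided $c_4\le1$.

After enlarging $C$, we may round $\mu_1,\mu_2$ to multiples of $\alpha n/\bar R$ and move $a_1,a_2$ to fixed $\alpha n$-nets. Since $\dim E_j\le3$, there are then at most $C^n$ choices for the data $(\bar R,I,\mu_1,\mu_2,a_1,a_2)$. For one of these choices, the set $\mathcal V(M)$ of points of $\mathcal V$ satisfying \eqref{eq:near} has volume at least $\alpha^{n+p}e^{-2n}/4$.

\emph{Step 2: the expected volume.}
Fix the data and put $D=\bar R/(\alpha\sqrt n)$. We take $c_4<c_3\alpha^2$, so that Lemma \ref{lem:det} applies. Let $\theta\in\R^n$ and $\vartheta\in\R^p$ have independent $\mathcal N(0,1/(\alpha^2n))$ coordinates. Bound the indicators of the events in \eqref{eq:near} by $C^n$ times Gaussian functions with variance $\alpha^2n$. By \eqref{eq:char}, for $(x,y)\in\mathcal V$,
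\[
\PP\big((x,y)\in\mathcal V(M)\big)\le C^n\,\EE e^{-q(\theta y^\T+x\vartheta^\T)}.
\]
Integrate each $\theta_j$ with $j\notin I$, using Lemma \ref{lem:det}(i) with $z=y$ and $r=0$. Write the remaining expectation in terms of the matrix $H$ of Lemma \ref{lem:det}(ii). This gives
\begin{equation}\label{eq:prob}
\PP\big((x,y)\in\mathcal V(M)\big)\le C^nD^{-(n-d)}\,\EE_H\exp\Big(-\frac{\|Hy\|^2+\|H^\T x_I\|^2}{2\alpha^2n}\Big).
\end{equation}
On the ball $\|y\|\le2\bar R$, Lebesgue measure is at most $C^n(\alpha D)^p$ times the law $\mathcal N(0,(\bar R^2/n)\Id)$. Under this law, $e^{-\|Hy\|^2/(2\alpha^2n)}$ has mean $\det(\Id+D^2HH^\T/n)^{-1/2}$. By Lemma \ref{lem:det}(ii) with $z=x_I$, the integral of \eqref{eq:prob} over $y$ is thus at most
\[
C^nD^{-(n-d)}(\alpha D)^pD^{-p-d}=C^n\alpha^pD^{-n}.
\]

It remains to bound the volume of the possible $x$. Let $\nu=\mathcal N(0,\bar R^2/n)$, whose variance is at least $c$. For $|s|\in\mathcal I$ and $\epsilon>0$, periodicity gives $\nu\{t:|\sin(st)|\le\epsilon\}\le C\epsilon$. If $\psi(t)\le\epsilon^2$, Markov's inequality shows that $|\zeta|\in\mathcal I$ and $|\sin(\zeta t)|\le\sqrt{2L}\,\epsilon$ both hold with probability at least $1/(2L)$. By Fubini's theorem, $\nu(\mathcal B_j(2L\alpha))\le C\alpha$. Comparing Lebesgue measure with $\nu^{\otimes n}$ and summing over sets of $\lceil\beta n\rceil$ coordinates, we find that the possible $x$ have volume at most $C^n(\alpha D)^n\alpha^{\beta n}$. Hence
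\[
\EE\vol\mathcal V(M)\le C^n\alpha^{n+p+\beta n}.
\]
By Markov's inequality and a union bound over the data, the outcome of Step 1 has probability at most $C^n\alpha^{\beta n}$. This is at most $e^{-n}$ for a sufficiently small constant $\alpha$.
\end{proof}

We now put this result in the form in which it will be used.

\begin{definition}
Let $E\subset\R^n$ be a subspace. Consider the vectors $y\in\R^n$ for which there are $v\ne0$ and $\lambda\in[0,K^2n]$ with
\begin{equation}\label{eq:adm}
Nv-\lambda y\in E,\qquad\|N^\T y-v\|\le n^{1/4}.
\end{equation}
These vectors and their limits are called \emph{$E$-admissible for $N$}.
\end{definition}

Call $\Delta\in\R^n$ \emph{typical} if $|\Delta_j|\in\mathcal I$ for at least $n/(2L)$ indices $j$. Define
\[
\varphi(y)=e^{-q(\Sigma^{1/2}y)},\qquad\Psi_\Delta(y)=\prod_{j=1}^n\big|\cos\big(\Delta_j(\Sigma^{1/2}y)_j\big)\big|.
\]

\begin{theorem}\label{thm:structure}
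There is $c_*>0$ with the following property. Fix a subspace $E$ of dimension at most two and a typical vector $\Delta$. With probability at least $1-Ce^{-c_*n}$, every $y$ that is $E$-admissible for $N$ and has $\|y\|<e^{c_*n}$ satisfies
\[
\max\big(\varphi(y),\Psi_\Delta(y)\big)\le Ce^{-c\|y\|^2}+e^{-cn}.
\]
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:structure} with $E_1=\Sigma^{-1/2}E+\spn(\one)$ and $E_2=\spn(\one)$, where $\one$ is the all-ones vector. Take $\kappa_j=|\Delta_j|$ if $|\Delta_j|\in\mathcal I$, and $\kappa_j=1$ otherwise.

By continuity, we may assume \eqref{eq:adm}. Put $w=\Sigma^{1/2}y$. The bound is trivial if $\|w\|<1$, so let $\|w\|\ge1$. Then $(w/\|w\|,v/\|v\|)$ is an $(n^{1/4}/\|w\|)$-approximate pair, with $\mu_1=\lambda\|w\|/\|v\|$ and $\mu_2=\|v\|/\|w\|$.

Let $l=\lceil R_0/\|w\|\rceil\le2\sqrt n$ and $R=l\|w\|$. If $c_*<c_4$, then $R\in[R_0,e^{c_4n}]$. Also $n^{1/4}/\|w\|=ln^{1/4}/R\le\alpha n/R$. Hence $lw$ is not $\alpha$-structured. By subadditivity, all but at most $\beta n$ indices satisfy
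\[
\min\big(\psi(w_j),\sin^2(\kappa_jw_j)\big)\ge\alpha^2/l^2\ge c\min(\|y\|^2/n,1).
\]
At least $n/(4L)$ of these indices have $\kappa_j=|\Delta_j|$. Since $|\cos t|\le e^{-\sin^2(t)/2}$, both bounds follow.
\end{proof}

\section{Joint small ball probabilities for linear and quadratic forms}\label{sec:quad}

In this section $N'=\Sigma^{1/2}M'$, where $M'$ satisfies Assumption \ref{as:M}; later it will be a minor of $M$. Admissibility refers to $N'$. Let $X\in\R^n$ be independent of $N'$, with independent entries distributed as $\xi$, and put $x=\Sigma^{1/2}X$. Let $u_1',\dots,u_n'$ be a measurably chosen orthonormal eigenbasis of $T=N'N'^\T$, with eigenvalues $\sigma_j'^2$, where $\sigma_j'=\sigma_j(N')$. Fix $k\ge0$ and $b\ge1$; constants may depend on $b$. Set
\[
\Lambda=e^{c_*n/(k+5)},\qquad\Lambda^{-1}\le\delta\le1,\qquad\eta=\delta n^{-1/2}.
\]

\begin{lemma}\label{lem:linear}
Fix a subspace $E$ of dimension at most two. Let $\mathcal H$ be an event and $P$ an orthogonal projection of rank $k+1$, both determined by $N'$. Suppose that on $\mathcal H$ every $s\in\ran P$ with $\|s\|\le\sqrt n/\delta$ is $E$-admissible. Then
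\[
\PP(\mathcal H\wedge\|Px\|\le b\delta)\le C\delta^{k+1}\PP(\mathcal H)+Ce^{-cn}.
\]
\end{lemma}

\begin{proof}
Condition on $N'$ and let $s\sim\mathcal N(0,\delta^{-2}P)$. By \eqref{eq:char},
\[
\PP_x(\|Px\|\le b\delta)\le C\EE_xe^{-\|Px\|^2/(2\delta^2)}\le C\EE_s\varphi(s).
\]
We have $\PP(\|s\|>\sqrt n/\delta)\le Ce^{-cn}$ and $\EE e^{-c\|s\|^2}\le C\delta^{k+1}$. Now apply Theorem \ref{thm:structure} with $\Delta=\one$.
\end{proof}

\begin{definition}
A \emph{cluster} is a pair $(\mu,\mathcal C)$, with $20\eta\le\mu\le K\sqrt n$ and $\mathcal C$ a nonempty set of indices, such that $|\sigma_j'-\mu|\le10\eta$ for all $j\in\mathcal C$. It is \emph{isolated} if $|\sigma_j'-\mu|>10\eta$ for all $j\notin\mathcal C$. We associate with it
\[
P=\sum_{j\in\mathcal C}u_j'u_j'^\T\qquad\text{and, if it is isolated,}\qquad A=\frac\mu{\sqrt n}\sum_{j\notin\mathcal C}\frac{u_j'u_j'^\T}{\sigma_j'^2-\mu^2}.
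\]
\end{definition}

Note that $AP=0$ and $\|A\|\le1/(10\delta)$.

\begin{lemma}\label{lem:adm}
Let $(\mu,\mathcal C)$ be a cluster, and let $s\in\ran P$ satisfy $\|s\|\le\sqrt n/\delta$. Then $s$ is $\{0\}$-admissible. If the cluster is isolated, $z\in E$ and $\|Pz\|\le5\sqrt n$, then $s+Az$ is $E$-admissible.
\end{lemma}

\begin{proof}
Let $y=s+Az$; for the first assertion, take $y=s$ and $z=0$. Then
\[
(T-\mu^2)y=\frac\mu{\sqrt n}z+e,\qquad e=(T-\mu^2)s-\frac\mu{\sqrt n}Pz\in\ran P,
\]
and $\|e\|\le25\eta\mu\|s\|+5\mu\le30\mu$. Since $\sigma_j'\ge\mu/2$ for $j\in\mathcal C$, we can write $e=N'f$ with $\|f\|\le60$. The vector $v=N'^\T y-f$ satisfies \eqref{eq:adm} with $\lambda=\mu^2$. If $v=0$, choose $j\in\mathcal C$, replace $(y,v)$ by $(y+\epsilon u_j',\epsilon\mu^2\sigma_j'^{-2}N'^\T u_j')$, and let $\epsilon\to0$.
\end{proof}

The next proposition supplies the additional factor $\delta$.

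\begin{proposition}\label{prop:quad}
Let $\mathcal H$ be an event determined by $N'$. Suppose that on $\mathcal H$ we are given an isolated cluster $(\mu,\mathcal C)$ with $|\mathcal C|=k\ge1$, also determined by $N'$. Let
\[
\mathcal Q=\Big\{\|Px\|\le b\delta,\quad\big|\ip{Ax}{x}+\mu/\sqrt n\big|\le b\delta,\quad b^{-1}\le\|Ax\|\le b\Big\}.
\]
Then $\PP(\mathcal H\wedge\mathcal Q)\le C\delta^{k+1}\PP(\mathcal H)+Ce^{-cn}$.
\end{proposition}

\begin{proof}
Condition on an outcome of $N'$ in $\mathcal H$. Put $\tau=\max(1,\|A\|_{\HS})$.

\emph{Step 1: a random slab.}
Let $g$ be a standard Gaussian vector conditioned on $\|Pg\|\le\Lambda^{-1}$, independent of $X$. Since $AP=0$, this conditioning does not affect the law of $Ag$. Let
\[
G=\big\{\epsilon_0\|A\|_{\HS}\le\|Ag\|\le\epsilon_0^{-1}\|A\|_{\HS}\big\}.
\]
We have $\PP(G^c)\le C\epsilon_0$, by Markov's inequality and the bounds $\EE\|Ag\|^2=\|A\|_{\HS}^2$ and $\EE e^{-a\|Ag\|^2/2}\le(1+a\|A\|_{\HS}^2)^{-1/2}$ for $a>0$. For fixed $x$ with $b^{-1}\le\|Ax\|\le b$, the variable $\ip{Ag}{x}\sim\mathcal N(0,\|Ax\|^2)$ lies in $[2,3]$ with probability at least some $c_b>0$. Fix $\epsilon_0$ so that $\PP(G^c)\le\min(c_b/2,1/4)$.

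Choose a smooth function $\chi$ with $\one_{[2,3]}\le\chi\le\one_{[1,4]}$, and define
\[
W(x)=e^{-\|Px\|^2/(2\delta^2)}\chi(\ip{Ag}{x}),\qquad\phi(t)=\EE_xW(x)e^{\ii t\ip{Ax}{x}}.
\]
On $\mathcal Q$ we have $\EE_g\one_GW(x)\ge c$. Apply Esseen's inequality to the law of $\ip{Ax}{x}$ weighted by $W$, and then the Cauchy--Schwarz inequality in $g$. This gives
\begin{equation}\label{eq:esseen}
\PP(\mathcal Q\mid N')\le C\delta\int_{-1/\delta}^{1/\delta}\big(\EE_g\one_G|\phi(t)|^2\big)^{1/2}\,dt.
\end{equation}

\emph{Step 2: symmetrization.}
Let $X'$ be an independent copy of $X$, and put
\[
\Delta=\frac{X-X'}2,\qquad Y=\Sigma^{1/2}\frac{X+X'}2,\qquad Z=\Sigma^{1/2}\Delta,\qquad\ell=\ip{Ag}{Y}.
\]
Then $|\phi(t)|^2=\EE_{X,X'}W(Y+Z)W(Y-Z)e^{4\ii t\ip{AY}{Z}}$, and
\[
W(Y+Z)W(Y-Z)=e^{-\|PY\|^2/\delta^2}e^{-\|PZ\|^2/\delta^2}\chi(\ell+\ip{Ag}{Z})\chi(\ell-\ip{Ag}{Z}).
\]
We have $e^{-\|PZ\|^2/\delta^2}=\EE_se^{\ii\ip sZ}$ with $s\sim\mathcal N(0,2\delta^{-2}P)$. The function $u\mapsto\chi(\ell+u)\chi(\ell-u)$ vanishes identically unless $\ell\in[1,4]$. It is supported in $[-2,2]$, with derivatives bounded uniformly in $\ell$. So it equals $\int F_\ell(\rho)e^{\ii\rho u}\,d\rho$, where $|F_\ell(\rho)|\le C\one_{\ell\in[1,4]}(1+|\rho|)^{-10}$.

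Exchanging $X_j$ and $X_j'$ preserves the joint law, fixes $Y$, and changes the sign of $\Delta_j$. Averaging over all such exchanges gives
\begin{equation}\label{eq:sym}
|\phi(t)|^2\le C\,\EE_{X,X'}\Big[e^{-\|PY\|^2/\delta^2}\one_{\ell\in[1,4]}\int\frac{\EE_s\Psi_\Delta\big(s+A(4tY+\rho g)\big)}{(1+|\rho|)^{10}}\,d\rho\Big].
\end{equation}

\emph{Step 3: use of the structure theorem.}
Let $\mathcal D$ be the event that $\Delta$ is not typical, or $\|Y\|>\Lambda$, or the conclusion of Theorem \ref{thm:structure} fails for $N'$, $\Delta$ and $E=\spn(Y,g)$. The first two possibilities have exponentially small probability, by the Chernoff and Markov inequalities. If $g$ were not conditioned, $(X,X',g)$ would be independent of $N'$, and the third would have total probability at most $Ce^{-c_*n}$. The conditioning multiplies the density of $g$ by at most $C\Lambda^k$. Hence the error term $\mathfrak e=e^{-cn}+\PP(\mathcal D\mid N')$, with $c$ sufficiently small, satisfies
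\begin{equation}\label{eq:error}
\EE[\one_{\mathcal H}\,\mathfrak e]\le Ce^{-cn},
\end{equation}
where this expectation is over $N'$.

Fix $|t|\le1/\delta$. In \eqref{eq:sym}, the three ranges $\|s\|>\sqrt n/\delta$, $\|PY\|>\delta\sqrt n$ and $|\rho|>\Lambda$ contribute at most $Ce^{-cn}$. Outside them, $\|P(4tY+\rho g)\|\le5\sqrt n$, so $y=s+A(4tY+\rho g)$ is $E$-admissible by Lemma \ref{lem:adm}. On $G\setminus\mathcal D$ we also have $\|y\|<\Lambda^4\le e^{c_*n}$. Finally, $\|y\|^2=\|s\|^2+\|4tAY+\rho Ag\|^2$ and $\EE_se^{-c\|s\|^2}\le C\delta^k$. Theorem \ref{thm:structure} therefore yields
\begin{equation}\label{eq:J}
\EE_g\one_G|\phi(t)|^2\le C\delta^k\,\EE\big[\one_Ge^{-\|PY\|^2/\delta^2}\one_{\ell\in[1,4]}\,\mathcal J\big]+C\mathfrak e,
\end{equation}
where
\[
\mathcal J=\int(1+|\rho|)^{-10}e^{-c\|4tAY+\rho Ag\|^2}\,d\rho.
\]

We also need the linear estimate
\begin{equation}\label{eq:S}
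S:=\EE\big[\one_Ge^{-\|PY\|^2/\delta^2-\ell^2/2}\big]\le C\delta^k/\tau+C\mathfrak e.
\end{equation}
To prove it, write the exponential as $\EE_{s,\gamma}e^{\ii\ip{s+\gamma Ag}{Y}}$, with $\gamma$ a standard Gaussian variable. By \eqref{eq:char}, $S\le\EE\one_G\varphi((s+\gamma Ag)/2)$. As above, when $\|s\|\le\sqrt n/\delta$ and $|\gamma|\le\Lambda$, Lemma \ref{lem:adm} and Theorem \ref{thm:structure} apply to this vector on $G\setminus\mathcal D$. On $G$ we have $\EE_{s,\gamma}e^{-c\|s\|^2-c\gamma^2\|Ag\|^2}\le C\delta^k/\tau$, and \eqref{eq:S} follows.

\emph{Step 4: decay in $t$.}
Put $\theta=1+|t|/\tau$. We claim that on $G$,
\begin{equation}\label{eq:Jbound}
\mathcal J\le\frac C\tau\big(\theta^{-4}+\one_{\|AY\|<\theta^{-1/4}}\big).
\end{equation}
For every vector $a$,
\[
\int(1+|\rho|)^{-2}e^{-c\|a+\rho Ag\|^2}\,d\rho\le C\min(1,\|Ag\|^{-1})\le C/\tau.
\]
So $\mathcal J\le C/\tau$, and the range $|\rho|\ge\theta^{1/2}$ contributes at most $C\theta^{-4}/\tau$. It remains to consider $\theta$ larger than a constant, $\|AY\|\ge\theta^{-1/4}$ and $|\rho|<\theta^{1/2}$. In that case
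\[
\|4tAY+\rho Ag\|\ge4(\theta-1)\tau\theta^{-1/4}-\theta^{1/2}\tau/\epsilon_0\ge\tau\theta^{1/2},
\]
and the contribution is at most $Ce^{-c\tau^2\theta}\le C\theta^{-4}/\tau$. This proves \eqref{eq:Jbound}.

Given $Y$, the variable $\ell$ has law $\mathcal N(0,\|AY\|^2)$. If $\|AY\|<\theta^{-1/4}$, then
\[
\PP_g(\ell\ge1)\le e^{-\sqrt\theta/2},\qquad\EE_g\one_Ge^{-\ell^2/2}\ge2^{-1/2}-1/4,
\]
so $\PP_g(\ell\ge1)\le C\theta^{-4}\EE_g\one_Ge^{-\ell^2/2}$. Also $\one_{\ell\in[1,4]}\le e^8e^{-\ell^2/2}$ always holds. By \eqref{eq:Jbound}, the expectation on the right of \eqref{eq:J} is thus at most $C\tau^{-1}\theta^{-4}S$. Together with \eqref{eq:S}, this gives
\[
\EE_g\one_G|\phi(t)|^2\le C\delta^{2k}\tau^{-2}(1+|t|/\tau)^{-4}+C\mathfrak e.
\]
Substituting into \eqref{eq:esseen}, we get $\PP(\mathcal Q\mid N')\le C\delta^{k+1}+C\mathfrak e^{1/2}$. Integrate over $\mathcal H$ and use \eqref{eq:error} with the Cauchy--Schwarz inequality.
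\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

For $a\le m$, let $u_a,v_a$ be left and right singular vectors of $N$, chosen orthonormal, so that $Nv_a=\sigma_au_a$ and $N^\T u_a=\sigma_av_a$. If $\sigma_a\le K\sqrt n$, then $(\Sigma^{1/2}u_a/\|\Sigma^{1/2}u_a\|,v_a)$ is a $0$-approximate pair, with $E_1$ and $E_2$ spanned by the all-ones vectors and $\mu_1\mu_2=\sigma_a^2$. By Proposition \ref{prop:comp}, with probability at least $1-Ce^{-cn}$,
\begin{equation}\label{eq:spread}
\#\{l:|v_a(l)|\ge c_0n^{-1/2}\}\ge2\beta n\qquad\text{whenever }\sigma_a\le K\sqrt n.
\end{equation}

When a column index $l$ is specified, $x$ denotes the $l$-th column of $N$ and $N'$ the remaining matrix. Then $NN^\T=T+xx^\T$, and $\sigma_j\ge\sigma_j'\ge\sigma_{j+1}$ for all $j$. The results of Section \ref{sec:quad} apply to $N'$ with $2L$ in place of $L$. In the probability bounds below we may assume $\Lambda^{-1}\le\delta\le1$. Larger $\delta$ are trivial, and smaller $\delta$ follow by monotonicity, because $\Lambda^{-1}$ is exponentially small.

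We first deal with singular values near zero.

\begin{lemma}\label{lem:hard}
For every fixed $k\ge0$ and all $\delta\ge0$,
\[
\PP(\sigma_{m-k}\le\delta n^{-1/2})\le C\delta^{(k+1)(k+2)/2}+Ce^{-cn}.
\]
\end{lemma}

\begin{proof}
We use induction on $k$. We have $\sigma_j\ge L^{-1}\sigma_j(M)$, and passing to a submatrix does not increase singular values. So we may assume $\Sigma=\Id$ and $p=n$.

Suppose that $\sigma_{n-k}\le\eta$ and $|v_{n-k}(l)|\ge c_0n^{-1/2}$. Then the event $\mathcal H=\{\sigma'_{n-k}\le\eta\}$ holds. Let $P$ project onto $\spn(u_{n-k}',\dots,u_n')$, so that $\|PN'\|\le\eta$ on $\mathcal H$. Applying $P$ to $Nv_{n-k}=\sigma_{n-k}u_{n-k}$ gives $\|Px\|\le2\delta/c_0$.

Let $E=\spn(e_1,e_2)$. Since $N'$ has $n-1$ columns and $\dim(\R^n/E)=n-2$, there is a unit vector $v$ with $N'v\in E$. On $\mathcal H$, every $s\in\ran P$ with $\|s\|\le\sqrt n/\delta$ has $\|N'^\T s\|\le1$. It is therefore $E$-admissible, with this $v$ and $\lambda=0$. By \eqref{eq:spread}, averaging over $l$, and Lemma \ref{lem:linear},
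\[
\PP(\sigma_{n-k}\le\eta)\le\frac1{2\beta}\PP\big(\mathcal H\wedge\|Px\|\le2\delta/c_0\big)+Ce^{-cn}\le C\delta^{k+1}\PP(\mathcal H)+Ce^{-cn}.
\]
For $k=0$ this is the claim. For $k\ge1$, the induction hypothesis for the $n\times(n-1)$ matrix $N'$ gives $\PP(\mathcal H)\le C\delta^{k(k+1)/2}+Ce^{-cn}$.
\end{proof}

The next lemma is deterministic.

\begin{lemma}\label{lem:reduce}
Suppose that $\sigma_i-\sigma_{i+k}\le\eta$ and $21\eta\le\sigma_i\le K\sqrt n$. Suppose also that, for some $b_0\ge1$, the column index $l$ satisfies
\begin{equation}\label{eq:good}
|v_i(l)|\ge\frac1{b_0\sqrt n},\qquad\sum_{a=i}^{i+k}v_a(l)^2\le\frac{b_0^2}n.
\end{equation}
Put $\mu=\sigma_i'$ and $\mathcal C=\{i,\dots,i+k-1\}$. Then $\sigma_i'-\sigma_{i+k-1}'\le\eta$, and $(\mu,\mathcal C)$ is a cluster. The projection $P$ of any cluster with center $\mu$ satisfies $\|Px\|\le33b_0\delta$. If $(\mu,\mathcal C)$ is isolated, then
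\[
(3b_0)^{-1}\le\|Ax\|\le2b_0,\qquad\big|\ip{Ax}{x}+\mu/\sqrt n\big|\le18b_0^2\delta.
\]
\end{lemma}

\begin{proof}
Interlacing gives the first two assertions, and also $0\le\sigma_i-\mu\le\eta$. We have $\ip x{u_a}=\sigma_av_a(l)$, so $(\sigma_i^2-T)u_i=\sigma_iv_i(l)x$. Consequently, for every $j$,
\begin{equation}\label{eq:coord}
|\ip x{u_j'}|\le b_0\sqrt n\,\frac{|\sigma_i^2-\sigma_j'^2|}{\sigma_i}\,|\ip{u_i}{u_j'}|.
\end{equation}
If $|\sigma_j'-\mu|\le10\eta$, then $|\sigma_i^2-\sigma_j'^2|\le33\eta\sigma_i$. Otherwise $|\sigma_i^2-\sigma_j'^2|\le2|\mu^2-\sigma_j'^2|$. Squaring \eqref{eq:coord} and summing gives the upper bounds on $\|Px\|$ and $\|Ax\|$.

Now let $(\mu,\mathcal C)$ be isolated. Its projection $P$ has rank $k$, so there is a unit vector $y\in\spn(u_i,\dots,u_{i+k})$ with $Py=0$. Put
\[
e=(NN^\T-\mu^2)y,\qquad t=\frac{\sqrt n}\mu\ip xy.
\]
Then $\|e\|\le3\eta\mu$, and $|t|\le2b_0$ by \eqref{eq:good}. Applying $(\sqrt n/\mu)A$ to the identity $(T-\mu^2)y=e-\ip xyx$ gives
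\begin{equation}\label{eq:y}
y+tAx=\frac{\sqrt n}\mu Ae.
\end{equation}
The right-hand side has norm at most $3/10$, because $\|A\|\le1/(10\delta)$. Hence $|t|\,\|Ax\|\ge7/10$, and both $|t|$ and $\|Ax\|$ are at least $(3b_0)^{-1}$. Taking the inner product of \eqref{eq:y} with $x$, we obtain
\[
|t|\,\big|\mu/\sqrt n+\ip{Ax}{x}\big|=\frac{\sqrt n}\mu|\ip e{Ax}|\le6b_0\delta,
\]
which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on $k$, for all $L$ at once. For $k=0$, the bound \eqref{eq:main} is trivial. Let $k\ge1$, and let $\mathcal G$ be the event in \eqref{eq:main}. Since $\sigma_{m-k}\le\sigma_i$, Lemma \ref{lem:hard} gives
\begin{equation}\label{eq:small}
\PP(\sigma_i<21\eta)\le C\delta^{k(k+3)/2+1}+Ce^{-cn}.
\end{equation}

Put $b_0=\max(c_0^{-1},\sqrt{(k+1)/\beta})$. The second inequality in \eqref{eq:good} fails for at most $\beta n$ indices $l$, because its left-hand side sums to $k+1$. So when $\mathcal G$ and \eqref{eq:spread} hold, at least $\beta n$ indices satisfy \eqref{eq:good}.

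Fix $l$, define $\mu$ and $\mathcal C$ as in Lemma \ref{lem:reduce}, and let
\[
\mathcal H=\big\{\sigma_i'-\sigma_{i+k-1}'\le\eta,\ \ 20\eta\le\sigma_i'\le K\sqrt n\big\}.
\]
Split $\mathcal H$ according to whether $(\mu,\mathcal C)$ is isolated; both parts are determined by $N'$. If it is not isolated, add to $\mathcal C$ the least $j\notin\mathcal C$ with $|\sigma_j'-\mu|\le10\eta$. This gives a cluster of size $k+1$, to which Lemmas \ref{lem:adm} and \ref{lem:linear} apply. If it is isolated, Proposition \ref{prop:quad} applies. In both cases take $b=33b_0^2$. By Lemma \ref{lem:reduce},
\[
\PP\big(\mathcal G\wedge\sigma_i\ge21\eta\wedge l\text{ satisfies \eqref{eq:good}}\big)\le C\delta^{k+1}\PP(\mathcal H)+Ce^{-cn}.
\]
The induction hypothesis for $N'$ gives $\PP(\mathcal H)\le C\delta^{(k-1)(k+2)/2}+Ce^{-cn}$, and $k+1+(k-1)(k+2)/2=k(k+3)/2$. Sum over the $p\le Ln$ indices $l$ and divide by $\beta n$. Adding \eqref{eq:small} and the probability that \eqref{eq:spread} fails completes the proof.
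\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:min} and \ref{cor:free}]
For Corollary \ref{cor:min}, take $k=1$ and $\delta=\eps n^{-1/2}$, and sum over $i$. In case (a) of Corollary \ref{cor:free}, $\|M\|\le C\sqrt n$ with probability at least $1-2e^{-n}$ \cite[Theorem 4.4.5]{HDP}. In case (b), Theorem \ref{thm:RV} shows that, outside an event of exponentially small probability, $M$ is the sum of a matrix of rank at most $\eps n/2+1$ and a matrix of norm at most $C\sqrt n$. In both cases, $\sigma_i\le K\sqrt n$ fails with exponentially small probability once $K$ is a large enough constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Let $M$ be twice the biadjacency matrix, so that Assumption \ref{as:M} holds with $\EE\xi=1$. The eigenvalues of the graph are $\pm\sigma_i(M)/2$. With probability at least $1-2e^{-n}$ we have $\|M_0\|\le K\sqrt n$ for an absolute constant $K$. On this event $\sigma_2\le K\sqrt n$ and $\sigma_1\ge n-K\sqrt n$. Apply Theorem \ref{thm:main} with $k=1$ and $\delta=2\eps n^{-1/2}$ to each $i\ge2$, and apply Lemma \ref{lem:hard} with $k=0$ to the gap between $\pm\sigma_n/2$.
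\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
The ordered singular values have density proportional to
\[
\prod_{a<a'}(\sigma_a-\sigma_{a'})(\sigma_a+\sigma_{a'})\prod_a\sigma_a^{n-p}e^{-\sigma_a^2/2}.
\]
Write this as $Vf$, where $V=\prod_{i\le a<a'\le i+k}(\sigma_a-\sigma_{a'})$. With the other variables fixed, $f$ is a symmetric log-concave function of $(\sigma_i,\dots,\sigma_{i+k})$ on the cube $(\sigma_{i+k+1},\sigma_{i-1})^{k+1}$, where $\sigma_0=\infty$.

Contract these $k+1$ variables toward their mean by a factor $t\in(0,1]$. The new point is a convex combination of permutations of the old one, so $f$ does not decrease. The map is injective, has Jacobian $t^k$, and multiplies $V$ by $t^{k(k+1)/2}$. Hence, for all $w>0$,
\[
\PP(\sigma_i-\sigma_{i+k}\le tw)\ge t^{k(k+3)/2}\,\PP(\sigma_i-\sigma_{i+k}\le w).
\]
Now $\sum_{i\le p-k}\EE(\sigma_i-\sigma_{i+k})\le k\EE\sigma_1\le2k\sqrt n$. By Markov's inequality, for at least half of the indices the last probability is at least $1/2$ when $w=Cn^{-1/2}$, with $C\ge1$. Take $t=\delta/C$.
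\end{proof}

\begin{remark}\label{rem:outliers}
Fix $r\ge2$, and take $p=n$ and $\Sigma=\Id$. Let $\xi$ be symmetric, with an atom at zero and atoms at $\pm2^j$ of mass proportional to $2^{-(r+1)j}$, rescaled to have variance one. Then $\EE|\xi|^r<\infty$. Let $t\ge4n$ be an atom. With probability at least $ct^{-(r+1)(k+1)}$, the upper left $(k+1)\times(k+1)$ block of $M$ equals $t\,\Id$ and the remaining entries have Hilbert--Schmidt norm at most $2n$. On this event,
\[
t\le\sigma_{k+1}\le\sigma_1\le\left\|\begin{pmatrix}t&2n\\2n&2n\end{pmatrix}\right\|\le t+\frac{8n^2}t.
\]
Take $\delta=8n^{5/2}/t$, with $t$ comparable to a large fixed power of $n$. If $k>2r+2$, then $k(k+3)/2>(r+1)(k+1)$, so \eqref{eq:main} would be false for $i=1$ without the condition $\sigma_i\le K\sqrt n$.
\end{remark}

\end{document}
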